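\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,stmaryrd,paralist}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Brown}{\mathfrak{B}}
\newcommand{\GFF}{\mathfrak{G}}
\newcommand{\Cont}{\mathfrak{C}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\dc}{\mathfrak{c}}
\newcommand{\dinf}{\underline{\mathfrak d}}
\newcommand{\dsup}{\overline{\mathfrak d}}
\newcommand{\Lft}{\curvearrowleft}
\newcommand{\Rgt}{\curvearrowright}
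\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{A short proof for the looptree, fennec, and snake of ICRT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Blanc-Renaudie's theorems on the looptree of the inhomogeneous continuum random tree (ICRT), for every value of the parameter. We obtain its compactness, its contour path, its four fractal dimensions, and the H\"older continuity of its Gaussian field and snake. The geometry follows from two estimates: an urn estimate for the contour order, and a linear recursion for the Laplace transform of the distance between two random points. We use no discrete trees, no re-rooting, and no coding process.
\end{abstract}

\section{Introduction}
\subsection{Overview of the results and earlier work}
We reprove the seven theorems of Blanc-Renaudie \cite{BR} (Theorems 2.1, 2.3, 2.4, 2.5, 2.8, 2.10, 2.11 there), with the same hypotheses and conclusions. We do not consider the extension to non-Gaussian fields in \cite[Proposition 9.1]{BR}.

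The ICRT was introduced by Aldous, Camarri and Pitman \cite{AP,CP}. Its looptree, modelled on those of Curien and Kortchemski \cite{CK}, has a circle in place of each vertex of infinite degree. The fennec is a Gaussian field on this space, and the snake is the same field read along the contour. Such objects encode large planar maps with prescribed face degrees.

Two approaches are available. That of \cite{BR}, which we follow, starts from stick breaking. The other codes looptrees by processes with no negative jump. Marzouk \cite{Mar} developed it for processes with exchangeable increments, and Kortchemski and Marzouk \cite{KM} used it, with a spinal decomposition, to compute the dimensions of L\'evy looptrees. Curien and Haas \cite{CH} and S\'enizergues \cite{Sen} study general gluing constructions. Their dimension formulas assume power-law asymptotics, which need not hold for an ICRT.

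\subsection{One urn and one recursion}
Let $F_n(\alpha)$ be the proportion of the mass of the first $n$ sticks that lies on the left of a point $\alpha$. Two facts from \cite[Lemmas 5.9, 5.11]{BR} are our starting point, and we prove both. The increments of $F_n$ dominate distances on the first $n$ sticks, and they evolve with $n$ as P\'olya urns.

In \cite{BR} these facts serve to build the contour path, once compactness has been proved by counting branches. We observe that they suffice for compactness too. A point and its projection on the first $n$ sticks have the same $F_n$. By the urn estimate they have almost the same $F_N$ at the next scale, so they are close. Summing over scales bounds the distance by a modulus of the increments of $F=\lim F_n$. The contour path is then the inverse of $F$, and compactness, H\"older continuity and the upper bounds on the dimensions all follow from this one inequality. The branch count, the approximate contour paths and their time changes \cite[Lemma 3.2, Sections 6.1, 6.2]{BR} are not needed.

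For the lower bounds we estimate the distance between two random points, as in \cite{CH,BR}. The proof in \cite[Sections 7.3, 7.4]{BR} derives a re-rooting invariance from the convergence of trees with fixed degrees \cite{BRdeg}. It then treats the cases with and without Brownian part separately, the latter by truncation and a second construction of the ICRT. We replace all this by a recursion for the Laplace transform of the distance, obtained by adding one stick.

Once covering numbers are known, Dudley's theorem handles the Gaussian fields. The outside tools are Freedman's inequality, Dudley's theorem, martingale convergence and general facts on dimensions, each stated where it is used. We also quote the existence of the mass measure of the ICRT, which enters the statement of Theorem \ref{ThmContour}. It serves only to identify $F$ with the function considered in \cite{BR}.

\paragraph{Plan of the paper:} Section \ref{SecModel} contains the definitions and statements. Section \ref{SecSticks} bounds the masses of the sticks, and Section \ref{SecLeft} proves the urn estimate. We deduce compactness and the contour path in Section \ref{SecContour}, and find the dimensions in Section \ref{SecDim}. Sections \ref{SecGFF} and \ref{SecFennec} deal with the Gaussian fields.

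\section{Model and main results}\label{SecModel}
All definitions and theorems of this section are from \cite{BR}.

\subsection{The plane ICRT}
Fix $\theta_0\geq0$ and $\theta_1\geq\theta_2\geq\dots\geq0$ with $\sum_{i\geq0}\theta_i^2=1$. Indices $i\geq1$ with $\theta_i=0$ are discarded. Take independent exponential variables $\mathbf X=(X_i)_{i\geq1}$ with rates $\theta_i$, and set
\[ \mu:=\theta_0^2\,dx+\sum_{i\geq1}\theta_i\delta_{X_i},\qquad \phi(l):=\E[\mu[0,l]]=\theta_0^2l+\sum_{i\geq1}\theta_i(1-e^{-\theta_il}). \]
The function $\phi$ is increasing and concave, and $0<\phi(l)\leq l$ for $l>0$.

Given $\mathbf X$, the \emph{cuts} $\mathbf Y=(Y_1<Y_2<\dots)$ form a Poisson process of intensity $\mu[0,l]\,dl$ on $\R^+$. Write $\p_l$ for the normalized restriction of $\mu$ to $[0,l]$. Given $(\mathbf X,\mathbf Y)$, the \emph{glue points} $Z_n$ are independent with laws $\p_{Y_n}$. Start from the stick $[0,Y_1]$, and for each $n\geq1$ attach the stick $(Y_n,Y_{n+1}]$ by its left end to $Z_n$. This gives a tree metric $d_\T$ on $\R^+$, whose completion $\T$, rooted at $0$, is the ICRT. The points of $\T\setminus\R^+$ are leaves. We write $\llbracket x,y\rrbracket$ for geodesics and $x\wedge y$ for the last common ancestor.

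Let $(U_{X,i})_{i\geq1}$, $(U_{Z,n})_{n\geq1}$ be uniform on $[0,1]$, independent of each other and of the rest. Let $\cS:=\T\times[0,1]$. For $z\in\T$ and $\alpha=(x,u)\in\cS$, the \emph{angle} $U_{z,\alpha}$ is $0$ if $z\notin\llbracket0,x\rrbracket$, and is $u$ if $z=x$. If $z$ is a strict ancestor of $x$, the angle depends on how the geodesic from $z$ to $x$ begins. It equals:
\begin{compactitem}
\item $U_{Z,n}$ if $z=Z_n$ and the geodesic enters the stick $(Y_n,Y_{n+1}]$;
\item $U_{X,i}$ if $z=X_i$ and the geodesic follows the stick containing $z$;
\item $1/2$ if $z$ is not an atom of $\mu$ and the geodesic follows the stick containing $z$.
\end{compactitem}
Almost surely, distinct directions at any vertex have distinct angles.

\subsection{The looptree}
Let $\dc$ be the distance on $\R/\mathbb Z$. For $\alpha=(x,u)$ and $\beta=(y,v)$ in $\cS$, set
\begin{equation}\label{Dist} d_\cL(\alpha,\beta):=\frac{\theta_0^2}{4}d_\T(x,y)+\sum_{i\geq1}\theta_i\,\dc(U_{X_i,\alpha},U_{X_i,\beta}). \end{equation}
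The \emph{looptree} $\cL$ is obtained from $\cS$ by identifying points at distance $0$ and completing. We use the same letter for a point of $\cS$ and for its image in $\cL$.

\begin{theorem}\label{ThmCompact} With probability one, \eqref{Dist} is finite for all $\alpha,\beta\in\cS$, and $\cL$ is compact.
\end{theorem}

Let $\dinf$ and $\dsup$ be the lower and upper limits of $1+\log\phi(l)/\log l$ as $l\to\infty$. We write $\dim_H$, $\dim_P$, $\underline\dim$, $\overline\dim$ for the Hausdorff, packing, lower Minkowski and upper Minkowski dimensions.

\begin{theorem}\label{ThmDim} Almost surely $\dim_H\cL=\underline\dim\,\cL=\dinf$ and $\dim_P\cL=\overline\dim\,\cL=\dsup$.
\end{theorem}

\subsection{The fennec}
Take a standard Brownian motion $\Brown$ and standard Brownian bridges $(\Brown_i)_{i\geq1}$, independent of each other and of the plane ICRT. Let $\GFF:=\Brown$ on $[0,Y_1]$, and $\GFF(x):=\GFF(Z_n)+\Brown(x)-\Brown(Y_n)$ for $x\in(Y_n,Y_{n+1}]$.

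\begin{theorem}\label{ThmGFF} If $\int_1^\infty dl/(l\sqrt{\phi(l)})<\infty$, then a.s.\ $\GFF$ has a continuous extension to $\T$.
\end{theorem}

The \emph{fennec} is $\F:=\sum_{i\geq0}f_i$, where for $\alpha=(x,u)\in\cS$,
\[ f_0(\alpha):=\frac{\theta_0}{\sqrt6}\GFF(x),\qquad f_i(\alpha):=\sqrt{\theta_i}\,\Brown_i(U_{X_i,\alpha})\quad(i\geq1), \]
with $f_0:=0$ if $\theta_0=0$. Each $f_i$ extends continuously to $\cL$. Indeed $\alpha\mapsto U_{X_i,\alpha}\in\R/\mathbb Z$ is Lipschitz by \eqref{Dist}. If $\theta_0>0$, so is $\alpha\mapsto x$, and Theorem \ref{ThmGFF} applies because $\phi(l)\geq\theta_0^2l$.

\begin{theorem}\label{ThmFennec} Almost surely the series $\sum_if_i$ is uniformly convergent on $\cL$, and $\F$ is $a$-H\"older for every $a<1/2$.
\end{theorem}

\subsection{The contour path and the snake}
Let $\alpha=(x,u)$ and $\beta=(y,v)$ be in $\cS$. Write $\alpha\Rgt\beta$ ($\alpha$ is on the left of $\beta$) if $U_{x\wedge y,\alpha}<U_{x\wedge y,\beta}$. Write $\alpha\lhd\beta$ if $x\in\llbracket0,y\rrbracket$ and $U_{x,\beta}=u$. The \emph{contour order} $\alpha\prec\beta$ means that one of these two relations holds.

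Almost surely $\p_l$ converges weakly on $\T$, as $l\to\infty$, to a probability measure $\p$. If $\theta_0=0$ and $\sum\theta_i<\infty$, then $\mu$ is finite and the convergence is in total variation. Otherwise it is \cite[Theorem 3.1]{BRtree}, which also states that $\p$ has no atom and is carried by the leaves. The \emph{mass on the left} of $\alpha\in\cS$ is
\[ \p_\Lft(\alpha):=(\p\otimes\Leb)\{\gamma\in\cS:\gamma\Rgt\alpha\}. \]

\begin{theorem}\label{ThmContour} The following holds almost surely.
\begin{compactitem}
\item[(a)] At each point $\alpha$ added to $\cL$ by the completion, $\p_\Lft$ has a limit, denoted by $\p_\Lft(\alpha)$.
\item[(b)] There is a unique continuous $\Cont:[0,1]\to\cL$ with $\Cont(\p_\Lft(\alpha))=\alpha$ for all $\alpha\in\cS$ and all added points $\alpha$.
\item[(c)] The path $\Cont$ is $a$-H\"older for every $a<1/\dsup$.
\end{compactitem}
\end{theorem}

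The \emph{snake} is $\F\circ\Cont$. Theorems \ref{ThmFennec} and \ref{ThmContour} give, by composition:

\begin{corollary} Almost surely the snake is $a$-H\"older for every $a<1/(2\dsup)$.
\end{corollary}

\section{Preliminary results on the sticks}\label{SecSticks}
Let $M_0:=0$ and, for $n\geq1$, let $M_n:=\mu[0,Y_n]$, $m_n:=M_n-M_{n-1}$ and $w_n:=m_n/M_n$. Almost surely $M_1>0$, while later $m_n$ may vanish. We work at dyadic scales, with
\[ n_j:=\min\{n:Y_n>2^j\},\qquad \psi_j:=2^j\phi(2^j),\qquad \eta_j:=8j^2/\psi_j. \]
We have $\phi(1)2^j\leq\psi_j\leq4^j$ and $\psi_{j+1}\leq4\psi_j$. Since $\phi$ is monotone,
\begin{equation}\label{Exponents} \dinf=\liminf_{j\to\infty}\frac{\log_2\psi_j}{j},\qquad \dsup=\limsup_{j\to\infty}\frac{\log_2\psi_j}{j}. \end{equation}
The next lemma, apart from (c), condenses arguments of \cite[Section 4]{BRtree}.

\begin{lemma}\label{Sticks} Almost surely $\mu[0,l]\sim\phi(l)$ as $l\to\infty$, and for all large $j$:
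\begin{compactitem}
\item[(a)] $\psi_j/2\leq2^jM_{n_j}\leq3\psi_j$;
\item[(b)] $\sup_{n>n_j}w_n\leq\eta_j$ and $\sum_{n>n_j}w_n^2\leq\eta_j$;
\item[(c)] $\sum_{1\leq n<n_j}1/M_n\leq j^22^j$.
\end{compactitem}
\end{lemma}
\begin{proof}
If $\phi$ is bounded, $\mu[0,l]$ and $\phi(l)$ both tend to $\sum_{i\geq1}\theta_i$. Otherwise, note that $\mu[0,l]$ has variance at most $1$. Chebyshev's inequality and the Borel--Cantelli lemma give the equivalence along the times where $\phi(l)=k^2$, and monotonicity gives it for all $l$.

For $x\geq l$ and $h>0$ we have $\proba(x<X_i\leq x+h)\leq h\theta_ie^{-\theta_il}$, so
\[ \E\big[e^{l\mu(x,x+h]}\big]\leq e^{l\theta_0^2h}\prod_{i\geq1}\big(1+h\theta_i(1-e^{-\theta_il})\big)\leq e^{h\phi(l)}. \]
Take $l=2^j$ and $h=j^2/\phi(l)$, and consider the intervals $(l+kh,l+(k+1)h]$, $0\leq k\leq4^j$. Even without the last one, they cover $(2^j,2^{j+1}]$. Each has mass greater than $2j^22^{-j}$ with probability at most $e^{-j^2}$. Given $\mathbf X$, and for large $j$, each is free of cuts with probability at most $e^{-h\mu[0,l]}\leq e^{-j^2/2}$. By Borel--Cantelli, for large $j$ they all contain a cut and have mass at most $2j^22^{-j}$.

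In particular $Y_{n_j}\leq2^j+h\leq2^{j+1}$, which gives (a) since $\phi(2l)\leq2\phi(l)$. Also, a stick starting in $(2^j,2^{j+1}]$ lies in two consecutive intervals. Using this at all scales from $j$ on, we get $m_n\leq4j^22^{-j}$ for every $n>n_j$. Now (b) follows from (a) and from $w_n^2\leq m_n(1/M_{n-1}-1/M_n)$.

Finally, by Campbell's formula, $\sum_{Y_n\leq2^j}1/\mu[0,Y_n]$ has mean at most $2^j$. Markov's inequality and Borel--Cantelli give (c).
\end{proof}

In Sections \ref{SecLeft} to \ref{SecDim} we fix $(\mathbf X,\mathbf Y)$ satisfying Lemma \ref{Sticks}, and $\proba$, $\E$ are conditional on it.

\section{The mass on the left}\label{SecLeft}
\subsection{Deterministic properties}
Let $\cS_0:=\emptyset$, $\cS_n:=[0,Y_n]\times[0,1]$ and $\cB_n:=\cS_n\setminus\cS_{n-1}$. Let $\sigma:=\mu\otimes\Leb$, and let $p_n$ be its normalized restriction to $\cS_n$. The points $\zeta_n:=(Z_n,U_{Z,n})$ have laws $p_n$, and are independent of each other and of $(U_{X,i})_{i\geq1}$.

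For $\alpha=(x,u)\in\cS$, let $[x]_n$ be the last point of $\llbracket0,x\rrbracket$ in $[0,Y_n]$, and define the \emph{projection} $\pi_n\alpha:=([x]_n,U_{[x]_n,\alpha})$. Thus $\pi_n$ is the identity on $\cS_n$, and equals $\zeta_n$ on $\cB_{n+1}$. From the definitions,
\begin{equation}\label{Proj} z\wedge x=z\wedge[x]_n\quad\text{and}\quad U_{z,\alpha}=U_{z,\pi_n\alpha}\qquad\text{for all }z\in[0,Y_n]. \end{equation}
For $\alpha\in\cS$ and $z\in\T$, set
\begin{equation}\label{DefF} \ell_z(\alpha):=\Leb\{c:(z,c)\Rgt\alpha\},\qquad F_n(\alpha):=p_n\{\gamma:\gamma\Rgt\alpha\}=\int\ell_z(\alpha)\,\p_{Y_n}(dz). \end{equation}
The relations $\Rgt$ and $\prec$ are Borel on $\cS_n^2$, which involves finitely many sticks. For each $z$, at most one $c$ satisfies $(z,c)\lhd\alpha$, so $\Rgt$ may be replaced by $\prec$ in \eqref{DefF}.

The next lemma gathers Lemmas 2.7, 5.3 and 5.9 of \cite{BR}, with shorter proofs of (a) and (c).

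\begin{lemma}\label{Order} For every $n\geq1$:
\begin{compactitem}
\item[(a)] The relation $\prec$ is a total order on $\cS$, and $F_n$ is nondecreasing for it.
\item[(b)] Under $p_n$, $F_n$ is uniform on $[0,1]$. Moreover $F_n\circ\pi_N=F_n$ for all $N\geq n$.
\item[(c)] For all $\alpha,\beta\in\cS$, $d_\cL(\pi_n\alpha,\pi_n\beta)\leq M_n|F_n(\alpha)-F_n(\beta)|$.
\end{compactitem}
\end{lemma}
\begin{proof}
Write $\alpha=(x,u)$, $\beta=(y,v)$. For (a), code $\alpha$ by the word $(U_{z,\alpha})_{z\in\llbracket0,x\rrbracket}$, indexed by the height of $z$. The words of $\alpha$ and $\beta$ agree strictly below $x\wedge y$. If they differ at $x\wedge y$, then $\Rgt$ compares them at this first difference. If they agree there, then $x\wedge y\in\{x,y\}$, since distinct directions have distinct angles. One word is then a prefix of the other, which is the relation $\lhd$, and the words are equal only if $\alpha=\beta$. So $\prec$ is the lexicographic order of these words. It is a total order, and monotonicity of $F_n$ follows.

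For (b), $\int F_n^k\,dp_n$ is the probability that the first of $k+1$ independent samples of $p_n$ is the largest. As $p_n$ has no atom, this is $1/(k+1)$, the $k$-th moment of the uniform law. The second claim follows from \eqref{Proj}.

For (c), we may assume by (b) that $\alpha,\beta\in\cS_n$ and $\alpha\prec\beta$. If $z\in\llbracket0,x\rrbracket$, then $\ell_z(\alpha)=U_{z,\alpha}$. Otherwise $\ell_z(\alpha)\in\{0,1\}$ and $U_{z,\alpha}=0$. In both cases $\ell_z(\alpha)\equiv U_{z,\alpha}$ modulo $1$, and likewise for $\beta$. Since $\ell_z(\alpha)\leq\ell_z(\beta)$,
\[ M_n(F_n(\beta)-F_n(\alpha))=\int_{[0,Y_n]}(\ell_z(\beta)-\ell_z(\alpha))\,\mu(dz)\geq\int_{[0,Y_n]}\dc(U_{z,\alpha},U_{z,\beta})\,\mu(dz). \]
The atoms of $\mu$ contribute the sum in \eqref{Dist}. For Lebesgue-almost every $z\in\llbracket x,y\rrbracket$ the two angles are $0$ and $1/2$, so the continuous part contributes at least $\theta_0^2d_\T(x,y)/2$.
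\end{proof}

\subsection{The urn estimate}
We use the mass martingales of \cite{CH}, as in \cite[Lemma 5.1]{BRtree} and \cite[Lemma 5.11]{BR}. Recall Freedman's inequality \cite[Theorem 1.6]{Fre}. Let $(R_N)_{N\geq n}$ be a martingale whose increments are at most $b$ in absolute value, and let $V_N$ be the sum of their conditional variances up to time $N$. Then for $a,v>0$,
\begin{equation}\label{Freedman} \proba\big(\exists N:|R_N-R_n|\geq a,\ V_N\leq v\big)\leq2\exp\Big(-\frac{a^2}{2(v+ab)}\Big). \end{equation}

\begin{lemma}\label{Urn} Write $\Delta_n:=|F_n(\alpha)-F_n(\beta)|$. Almost surely, for all large $j$, all $N\geq n_j$ and all $\alpha,\beta\in\cS$,
\[ |\Delta_N-\Delta_{n_j}|\leq\frac{\Delta_{n_j}}{j}+\frac{4j^6}{\psi_j}. \]
\end{lemma}
\begin{proof}
Let $n:=n_j$ and $K:=\lceil\psi_j/j^6\rceil$. Partition $[0,1]$ into $K$ intervals of length $1/K$, called cells. For a cell $I$ and $N\geq n$, let $R_N:=p_N\{F_n\in I\}$. By Lemma \ref{Order} (b), $R_n=1/K$, and $F_n$ equals $F_n(\zeta_N)$ on $\cB_{N+1}$. Hence
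\[ R_{N+1}-R_N=w_{N+1}\big(\1_{F_n(\zeta_N)\in I}-R_N\big). \]
Given $(U_{X,i})_{i\geq1}$ and $\zeta_1,\dots,\zeta_{N-1}$, the indicator has mean $R_N$. So $(R_N)$ is a martingale. This increment is bounded by $\eta_j$ and has conditional variance at most $w_{N+1}^2R_N$.

At the first $N$ with $|R_N-1/K|\geq1/(jK)$, all earlier values are at most $2/K$, so $V_N\leq2\eta_j/K$ by Lemma \ref{Sticks} (b). By \eqref{Freedman}, for large $j$, such an $N$ exists with probability at most
\[ 2\exp\big(-1/(6j^2K\eta_j)\big)\leq2e^{-j^2/96}. \]
There are at most $4^j$ cells. By Borel--Cantelli, for large $j$ the mass $p_N\{F_n\in I\}$ is within $1/(jK)$ of $1/K$, for every cell $I$ and every $N\geq n$.

Now let $\alpha\prec\beta$. Then $\Delta_N=p_N\{\gamma:\alpha\prec\gamma\prec\beta\}$, so by monotonicity of $F_n$,
\[ p_N\{F_n(\alpha)<F_n<F_n(\beta)\}\leq\Delta_N\leq p_N\{F_n(\alpha)\leq F_n\leq F_n(\beta)\}. \]
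The open interval contains at least $K\Delta_n-2$ cells, and the closed one meets at most $K\Delta_n+2$ cells. Thus $|\Delta_N-\Delta_n|\leq\Delta_n/j+4/K$.
\end{proof}

Every $F_n$ vanishes at $(0,0)$. Taking $\beta=(0,0)$ in Lemma \ref{Urn} shows that a.s.\ $(F_n)$ is uniformly Cauchy on $\cS$. We call its limit $F$. Each $F_n$ has dense range in $[0,1]$ by Lemma \ref{Order} (b), so $F$ has dense range too.

\section{Compactness and construction of the contour path}\label{SecContour}
\subsection{Inverting $F$}
\begin{proposition}\label{Key} There is an absolute constant $C$ such that a.s., for all large $j$ and all $\alpha,\beta\in\cS$,
\[ d_\cL(\alpha,\beta)\leq C2^{-j}\big(\psi_j|F(\alpha)-F(\beta)|+j^6\big). \]
\end{proposition}
\begin{proof}
The points $\alpha$ and $\pi_{n_j}\alpha$ have the same $F_{n_j}$. By Lemma \ref{Urn}, their values of $F_{n_{j+1}}$ differ by at most $4j^6/\psi_j$. So Lemmas \ref{Order} (c) and \ref{Sticks} (a) give
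\[ d_\cL(\pi_{n_j}\alpha,\pi_{n_{j+1}}\alpha)\leq4j^6M_{n_{j+1}}/\psi_j\leq24j^62^{-j}. \]
Write $\alpha=(x,u)$. As $n\to\infty$ we have $[x]_n\to x$, and for each $i$, $U_{X_i,\pi_n\alpha}$ is eventually equal to $U_{X_i,\alpha}$. Fatou's lemma in \eqref{Dist} then yields, for large $j$,
\[ d_\cL(\pi_{n_j}\alpha,\alpha)\leq\liminf_{k\to\infty}d_\cL(\pi_{n_j}\alpha,\pi_{n_k}\alpha)\leq\sum_{k\geq j}24k^62^{-k}\leq72j^62^{-j}. \]
The same holds for $\beta$. Finally, letting $N\to\infty$ in Lemma \ref{Urn} gives $\Delta_{n_j}\leq2|F(\alpha)-F(\beta)|+8j^6/\psi_j$. Hence
\[ d_\cL(\pi_{n_j}\alpha,\pi_{n_j}\beta)\leq M_{n_j}\Delta_{n_j}\leq2^{-j}\big(6\psi_j|F(\alpha)-F(\beta)|+24j^6\big), \]
and we add the three bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCompact}]
By Proposition \ref{Key}, $d_\cL$ is finite, and the map $F(\alpha)\mapsto\alpha\in\cL$ is well defined and uniformly continuous on the range of $F$. This range is dense and $\cL$ is complete, so the map extends uniquely to a continuous $\Cont:[0,1]\to\cL$. The image of $\Cont$ is compact and dense, so it is all of $\cL$.
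\end{proof}

By continuity we also recover the modulus of \cite[Section 6.4]{BR}: for all large $j$ and all $s,t\in[0,1]$,
\begin{equation}\label{Modulus} d_\cL(\Cont(s),\Cont(t))\leq C2^{-j}\big(\psi_j|s-t|+j^6\big). \end{equation}

\subsection{Proof of Theorem \ref{ThmContour}}
We start with (c). Let $q>\dsup$. By \eqref{Exponents}, $\psi_j\leq2^{qj}$ for large $j$. If $2^{-q(j+1)}<|s-t|\leq2^{-qj}$, then \eqref{Modulus} is at most $2Cj^62^{-j}$. So $\Cont$ is $a$-H\"older for every $a<1/q$, and (c) follows.

What remains is to match $F$ with $\p_\Lft$; here we follow \cite[Lemmas 4.3, 5.5, 5.10]{BR}. Let $\alpha=(x,u)\in\cS$. The bounded function $z\mapsto\ell_z(\alpha)$ is locally constant off $\llbracket0,x\rrbracket$, and equals $1/2$ on this geodesic except at countably many points. Either $\p_l\to\p$ in total variation, or $\p_l\to\p$ weakly and $\p\llbracket0,x\rrbracket=0$. In both cases we can pass to the limit in \eqref{DefF}. So $F=\p_\Lft$ on $\cS$, and (b) holds on $\cS$. By continuity of $\Cont$, (b) at added points will follow from (a).

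For (a) we need two remarks. First, $(\cS_n,d_\cL)$ is compact. Indeed, any sequence $\alpha_k=(x_k,u_k)$ in $\cS_n$ has a subsequence along which $x_k$ tends to some $x$ in $([0,Y_n],d_\T)$, and $U_{x,\alpha_k}$ tends to some $u$. For $z\neq x$, $U_{z,\alpha_k}$ is then eventually equal to $U_{z,(x,u)}$. So $\alpha_k\to(x,u)$ by dominated convergence.

Second, if $\beta=(y,v)$ and $\gamma=(z,c)$ satisfy $\pi_n\beta\neq\pi_n\gamma$, then $d_\cL(\beta,\gamma)\geq d_\cL(\beta,\pi_n\beta)$. Indeed, the arc $\rrbracket[y]_n,y\rrbracket$ is then disjoint from $\llbracket0,z\rrbracket$. So it lies in $\llbracket y,z\rrbracket$, and on it both $\gamma$ and $\pi_n\beta$ have angle $0$. Off this arc, $\beta$ and $\pi_n\beta$ have the same angles.

Now let $\alpha$ be an added point. By the first remark $r:=d_\cL(\alpha,\cS_n)>0$. By the second, $\pi_n$ is constant on the points of $\cS$ at distance less than $r/3$ from $\alpha$, and hence so is $F_n$. Since $F_n\to F$ uniformly, $F$ has a limit at $\alpha$. \qed

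\section{Fractal dimensions}\label{SecDim}
For a compact metric space $E$ we have $\dim_HE\leq\underline\dim\,E$ and
\begin{equation}\label{Packing} \dim_PE=\inf\Big\{\sup_{k\geq1}\overline\dim\,E_k:E=\bigcup_{k\geq1}E_k\Big\}\leq\overline\dim\,E, \end{equation}
see \cite[Sections 4.1, 10.2]{MP}. Packing dimension may be defined with the radii of the balls, or with their diameters as in \cite{BR}. This makes no difference for $\cL$, which is connected and is not a point.

\subsection{Upper bounds}
By \eqref{Modulus}, $\cL=\Cont([0,1])$ is covered by $\lceil\psi_j\rceil$ sets of diameter at most $2Cj^62^{-j}$. With \eqref{Exponents}, this gives $\underline\dim\,\cL\leq\dinf$ and $\overline\dim\,\cL\leq\dsup$.

\subsection{A recursion for the distance between two points}
For $\lambda>0$ let
\[ Q_n:=\E\iint_{\cS_n^2}e^{-\lambda d_\cL}\,d\sigma\,d\sigma,\qquad b_n:=\E\iint_{\cB_n^2}e^{-\lambda d_\cL}\,d\sigma\,d\sigma,\qquad a_{n+1}:=\E\int_{\cB_{n+1}}e^{-\lambda d_\cL(\zeta_n,\beta)}\,\sigma(d\beta). \]
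For $\alpha\in\cS_n$ and $\beta\in\cB_{n+1}$, \eqref{Dist} and \eqref{Proj} give $d_\cL(\alpha,\beta)=d_\cL(\alpha,\zeta_n)+d_\cL(\zeta_n,\beta)$. The second term depends only on the angles $U_{X,i}$ with $X_i\in(Y_n,Y_{n+1}]$, so it is independent of the first. Also $\zeta_n$ has law $p_n$ and is independent of the distances within $\cS_n$. Therefore $Q_1=b_1$ and
\begin{equation}\label{Recursion} Q_{n+1}=\Big(1+\frac{2a_{n+1}}{M_n}\Big)Q_n+b_{n+1}. \end{equation}

\begin{lemma}\label{OneStick} We have $a_n\leq\min(m_n,4/\lambda)$ and $b_n\leq\min(m_n^2,12m_n/\lambda)$.
\end{lemma}
\begin{proof}
The bounds $m_n$ and $m_n^2$ are trivial. For $t>0$, the inequality $\tanh(t/4)\leq t/4$ can be rewritten as
\begin{equation}\label{Circle} \int_0^1e^{-t\dc(0,v)}dv=\frac{1-e^{-t/2}}{t/2}\leq\frac1{1+t/4}. \end{equation}
Fix $x\in[Y_{n-1},Y_n]$, with $Y_0:=0$. For $y\in(x,Y_n]$ and $v\in[0,1]$, let
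\[ D_x(y,v):=\frac{\theta_0^2}4(y-x)+\sum_{x<X_i<y}\theta_i\dc(0,U_{X,i})+\mu\{y\}\dc(0,v). \]
By independence and \eqref{Circle},
\[ \E\int_0^1e^{-\lambda D_x(y,v)}dv\leq g(y):=e^{-\lambda\theta_0^2(y-x)/4}\prod_{x<X_i\leq y}\frac1{1+\lambda\theta_i/4}. \]
The function $g$ starts from $1$. It decreases continuously at rate $\lambda\theta_0^2g/4$, and jumps at $X_i$ by $-\lambda\theta_ig(X_i)/4$. In other words $dg=-\frac\lambda4g\,d\mu$, so
\begin{equation}\label{Telescope} \E\int_{(x,Y_n]\times[0,1]}e^{-\lambda D_x}\,d\sigma\leq\int_{(x,Y_n]}g\,d\mu\leq\frac4\lambda. \end{equation}
For $x=Y_{n-1}$ and $n\geq2$ we have $D_x=d_\cL(\zeta_{n-1},\cdot)$, which bounds $a_n$.

For $b_n$, note that $d_\cL((x,u),(y,v))\geq D_x(y,v)$ when $x<y$ lie in the same stick. By \eqref{Telescope}, the pairs with $x<y$ contribute at most $4m_n/\lambda$, and so do those with $x>y$. By \eqref{Circle}, the pairs with $x=y=X_i$ contribute at most $\theta_i^2/(1+\lambda\theta_i/4)\leq4\theta_i/\lambda$, and these terms sum to at most $4m_n/\lambda$.
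\end{proof}

Let $\nu$ be the image of the Lebesgue measure under $\Cont$, and let $\lambda_j:=j^22^j$.

\begin{proposition}\label{TwoPoint} For all large $j$, $\E\iint e^{-\lambda_jd_\cL}\,d\nu\,d\nu\leq2\eta_j$.
\end{proposition}
\begin{proof}
Take $\lambda=\lambda_j$. Up to time $n_j$ we insert $a_n\leq4/\lambda$ and $b_n\leq12m_n/\lambda$ in \eqref{Recursion}. By induction, then by Lemma \ref{Sticks} (a) and (c), for large $j$,
\[ \frac{Q_{n_j}}{M_{n_j}^2}\leq\frac{12}{\lambda M_{n_j}}\prod_{1\leq n<n_j}\Big(1+\frac8{\lambda M_n}\Big)\leq\frac{24e^8}{j^2\psi_j}\leq\eta_j. \]
After time $n_j$ we insert $a_n\leq m_n$ and $b_n\leq m_n^2$. Since $M_n^2+2m_{n+1}M_n\leq M_{n+1}^2$, this gives
\[ Q_{n+1}/M_{n+1}^2\leq Q_n/M_n^2+w_{n+1}^2. \]
By Lemma \ref{Sticks} (b), $\E\iint e^{-\lambda d_\cL}\,dp_N\,dp_N=Q_N/M_N^2\leq2\eta_j$ for all $N\geq n_j$.

Finally, $F_N$ is uniform under $p_N$, $F_N\to F$ uniformly, and $\alpha=\Cont(F(\alpha))$ in $\cL$. So the image of $p_N$ in $\cL$ converges weakly to $\nu$, and we conclude by dominated convergence.
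\end{proof}

\subsection{Lower bounds: end of the proof of Theorem \ref{ThmDim}}
Let $B(\alpha,r)$ denote closed balls in $\cL$. By Proposition \ref{TwoPoint}, $\E\int\nu(B(\alpha,1/\lambda_j))\,\nu(d\alpha)\leq16ej^2/\psi_j$ for large $j$. So almost surely the series $\sum_jj^{-4}\psi_j\,\nu(B(\alpha,1/\lambda_j))$ converges for $\nu$-almost every $\alpha$. Hence there exist $j_0$ and a Borel set $A$ with $\nu(A)>0$ such that
\begin{equation}\label{Balls} \nu(B(\alpha,1/\lambda_j))\leq j^4/\psi_j\qquad\text{for all }\alpha\in A,\ j\geq j_0. \end{equation}
Below, $\nu$ also denotes the outer measure.

Let $0<s<\dinf$. By \eqref{Exponents}, $j^4/\psi_j\leq\lambda_{j+1}^{-s}$ for large $j$. So by \eqref{Balls}, every set $E$ of small enough diameter that meets $A$ satisfies $\nu(E)\leq(\diam E)^s$. The $s$-dimensional Hausdorff measure of $A$ is then at least $\nu(A)$. Thus $\dim_H\cL\geq\dinf$.

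Next, any countable cover of $\cL$ contains a set $E$ with $\nu(E\cap A)>0$. By \eqref{Balls}, covering $E$ by sets of diameter at most $1/\lambda_j$ requires at least $\nu(E\cap A)\psi_j/j^4$ of them. So $\overline\dim\,E\geq\dsup$, and \eqref{Packing} gives $\dim_P\cL\geq\dsup$. \qed

\section{Proof of Theorem \ref{ThmGFF}}\label{SecGFF}
We use Dudley's theorem \cite{Dud} in the following form (see \cite[Corollary 2.2.8]{VW}). Let $G$ be a centered Gaussian process on a metric space $(E,d)$, with $\E[(G(x)-G(y))^2]\leq d(x,y)$. Let $N(\varepsilon)$ be the least number of closed balls of radius $\varepsilon$ that cover $E$, and let $J(r):=\int_0^{\sqrt r}\sqrt{\log N(t^2)}\,dt$. If $J(r)<\infty$ for some $r>0$, then $G$ has a uniformly continuous version, and for an absolute constant $C'$ and all $r>0$,
\begin{equation}\label{Dudley} \E\sup_{d(x,y)\leq r}|G(x)-G(y)|\leq C'J(r). \end{equation}

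Given the tree, $\GFF$ is a centered Gaussian process on $\R^+$ whose increments have variance $d_\T$. So we have to cover $(\R^+,d_\T)$. We follow the scheme of \cite[Section 6]{BRtree}, starting from a sharper form of \cite[Lemma 4.7]{BRtree}.

\begin{lemma}\label{Descent} For all $x,l,t>0$, $\proba\big(d_\T(x,[0,l])>t\mid\mathbf X\big)\leq e^{-t\mu[0,l]}$.
\end{lemma}
\begin{proof}
Assume $x>l$. Given $\mathbf X$, the pairs $(Y_n,Z_n)$ form a Poisson process of intensity $\1_{z\leq y}\,dy\,\mu(dz)$. Call a cut $Y_n>l$ red if $Z_n\leq l$. The red cuts form a Poisson process of constant rate $\mu[0,l]$ on $(l,\infty)$, independent of the other pairs.

The geodesic from $x$ to the root moves left at unit speed, and jumps from $Y_n$ to $Z_n$ at each cut it meets. Run the same motion while ignoring the red cuts. If $d_\T(x,[0,l])>t$, this motion stays above $l$ until time $t$, and the set it has swept contains no red cut. That set has Lebesgue measure $t$ and is independent of the red cuts.
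\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGFF}]
The assumption forces $\phi$ to be unbounded. Define $l_k$ by $\phi(l_k)=4^k$, so that $l_k\geq4^k$. The integral over $[l_k,l_{k+1}]$ is at least $2^{-k-1}(\log l_{k+1}-\log l_k)$. Summing by parts, we get $\sum_k2^{-k}\log l_{k+1}<\infty$.

Let $\rho_k:=9\cdot4^{-k}\log l_{k+1}$. Condition on $\mathbf X$ and take $k$ large, so that $\mu[0,l_k]\geq4^k/2$. By Lemma \ref{Descent}, the set of $x\leq l_{k+1}$ with $d_\T(x,[0,l_k])>8\rho_k/9$ has mean Lebesgue measure at most $l_{k+1}^{-3}$. If some $x\leq l_{k+1}$ has $d_\T(x,[0,l_k])>\rho_k$, then its ancestors give this set a measure at least $4^{-k}$. This has probability at most $4^kl_{k+1}^{-3}\leq4^{-2k}$. By Borel--Cantelli, for large $k$ every point of $\R^+$ lies within $r_k:=\sum_{i\geq k}\rho_i$ of $[0,l_k]$.

The finite tree $[0,l_k]$ is traced by a path of length $2l_k$, so $N(2r_k)\leq2l_k/r_k+1\leq l_k^2$. Therefore, for large $k_0$,
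\[ J(2r_{k_0})\leq\sum_{k\geq k_0}\big(\sqrt{2r_k}-\sqrt{2r_{k+1}}\big)\sqrt{2\log l_{k+1}}\leq2\sum_{k\geq k_0}\sqrt{\rho_k\log l_{k+1}}=6\sum_{k\geq k_0}\frac{\log l_{k+1}}{2^k}<\infty. \]
So $\GFF$ has a uniformly continuous version, which extends to $\T$. Almost surely this version equals $\GFF$ on the rationals. It then equals $\GFF$ on $\R^+$, since both are continuous along each stick.
\end{proof}

\section{Proof of Theorem \ref{ThmFennec}}\label{SecFennec}
We condition on the plane ICRT, and apply the classical argument for Gaussian series (see \cite{IN} and \cite[Section 3.1]{AT}). The $f_i$ are independent centered Gaussian elements of the separable Banach space $C(\cL)$, and they vanish at $(0,0)$. Since $\Brown_i(u)-\Brown_i(v)$ has variance $|u-v|(1-|u-v|)\leq\dc(u,v)$, we have
\[ \sum_{i\geq0}\E\big[(f_i(\alpha)-f_i(\beta))^2\big]\leq d_\cL(\alpha,\beta) \]
on $\cS$, and then on $\cL$ by Fatou's lemma. So for each $\alpha$, the series $\sum_if_i(\alpha)$ converges in $L^2$ to some $G(\alpha)$. The process $G$ is centered Gaussian, and its increments have variance at most $d_\cL$.

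As $\overline\dim\,\cL\leq\dsup\leq2$, we have $J(r)=O(\sqrt{r\log(1/r)})$ as $r\to0$. Take the continuous version of $G$. By \eqref{Dudley}, $\E\|G\|_\infty<\infty$, and for every $a<1/2$,
\[ \E\sum_{k\geq1}2^{ak}\sup_{d_\cL(\alpha,\beta)\leq2^{-k}}|G(\alpha)-G(\beta)|<\infty. \]
So $G$ is almost surely $a$-H\"older.

Finally, evaluating on a countable dense set shows that $\E[G\mid f_0,\dots,f_k]=f_0+\dots+f_k$ in $C(\cL)$, and that $G$ is a.s.\ a function of $(f_i)_{i\geq0}$. For an integrable variable $G$ in a separable Banach space and a filtration $(\mathcal F_k)$, $\E[G\mid\mathcal F_k]$ converges a.s.\ in norm to $\E[G\mid\mathcal F_\infty]$ \cite[Proposition V-2-6]{Nev}. Hence $\sum_if_i$ converges uniformly, and $\F=G$. \qed

\end{document}
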